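\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bbf}{\boldsymbol{f}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
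\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{On the singular set of nematic liquid crystal flows with stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a three-dimensional model for nematic liquid crystals in which the {\it director field} $\bd$ is both transported and stretched by the {\it velocity field} $\bu$. Stretching destroys the maximum principle, so no pointwise bound is available for $\bd$, which is a coefficient of the highest order coupling terms. We prove that the full conclusion of the Caffarelli--Kohn--Nirenberg theorem nevertheless holds: every suitable weak solution is regular outside a relatively closed set of one-dimensional parabolic Hausdorff measure zero. In a bounded domain, such solutions exist globally for all data of finite energy. The best previous result bounded the dimension of the singular set by $15/7$.
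\end{abstract}

\noindent
{\bf AMS (MOS) subject classification:}~~35B65, 35Q35, 76A15.

\section{Introduction}

This paper is concerned with the regularity, in three space dimensions, of weak solutions of
\begin{align}
 &\bu_t+\dive(\bu\otimes\bu)-\nu\Delta\bu+\nabla p
   =-\dive\big(L\,\nabla\bd\odot\nabla\bd+S(\bd)^*\bh\big),\label{in:u}\\
 &\dive\bu=0,\label{in:div}\\
 &\bd_t+\bu\cdot\nabla\bd-S(\bd)\nabla\bu=\bh,\qquad \bh:=L\Delta\bd-\bbf(\bd).\label{in:d}
\end{align}
This is a simplified Ericksen--Leslie model for a nematic liquid crystal with velocity $\bu$, pressure $p$ and director $\bd$. The function $\bbf$ is the gradient of a potential that relaxes the constraint $|\bd|=1$. The bilinear term $S(\bd)\nabla\bu$ describes how the flow rotates and stretches the molecules, and its adjoint gives the corresponding stress. The model case is
\begin{equation}\label{model}
 S(\bd)\nabla\bu=\delta\,\bd\cdot\nabla\bu,\qquad S(\bd)^*\bh=\delta\,\bh\otimes\bd,\qquad
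 \bbf(\bd)=(|\bd|^2-1)\bd .
\end{equation}
The constants $\nu,L>0$ and $\delta\in\RR$ are arbitrary.

The system without stretching was studied by Lin and Liu. They constructed global weak solutions in \cite{LL1}. In \cite{LL2} they extended to it the theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}: the singular set of a suitable weak solution is null for the one-dimensional parabolic Hausdorff measure $\cP^1$. Their proof uses the bound on $|\bd|$ given by the maximum principle, whose role was later examined by Koch \cite{Koch}. A pointwise bound on the order parameter is also used in the analogous theorem of Du, Hu and Wang \cite{DHW} for the co-rotational Beris--Edwards system.

For the model with stretching, Sun and Liu \cite{SL} obtained global strong solutions in two dimensions, and in three dimensions for large viscosity. Cavaterra and Rocca \cite{CR} constructed three-dimensional weak solutions for every viscosity. The long-time behavior was analyzed by Wu, Xu and Liu \cite{WXL} and, for weak solutions in a bounded domain, by Petzeltov\'a, Rocca and Schimperna \cite{PRS}. The latter paper identifies the loss of the maximum principle as the difficulty created by stretching, and confines several of its results to $\delta=0$.

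Much less is known about these weak solutions at finite times. To our knowledge, the best result is due to Du and Wang \cite{DW}. They constructed, in the absence of boundaries, suitable weak solutions whose singular set has parabolic dimension at most $15/7$.

We show here that stretching does not worsen the estimate of \cite{CKN,LL2} at all. More precisely:\\[2mm]
{\sl (i)}~~the singular set of every suitable weak solution of \eqref{in:u}--\eqref{in:d} is $\cP^1$-null;\\[1mm]
{\sl (ii)}~~there is a local regularity criterion whose smallness threshold does not depend on the size of $\bd$;\\[1mm]
{\sl (iii)}~~suitable weak solutions exist for the boundary value problem of \cite{PRS} and all data of finite energy.\\[2mm]
The main result is {\sl (i)}. The exponent $1$ cannot be lowered unless this is also done for the Navier--Stokes equations, to which the system reduces when $\bd$ is a constant zero of $\bbf$.

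To see the obstacle, linearize around a constant director of length $K\gg1$. The stretching terms then form a skew-symmetric operator of second order and of size $K$. A disturbance of wavelength $\rho$ travels a distance $K\rho$ during its viscous lifetime $\rho^2$, and estimates on parabolic cylinders degenerate as $K\to\infty$. One cannot simply discard the points where $\bd$ is unbounded, because a function in the energy class can be unbounded along a curve.

To obtain {\sl (ii)}, we work on cylinders of radius $K\rho$ and height of order $\rho^2$, and use only $L^2$ estimates for filtered fields, which retain the skew-symmetry. To deduce {\sl (i)}, we take $K=k$ at the scale $\rho=2^{-k}$. By orthogonality of different scales, a suitable excess $c_k$ satisfies $\sum c_k/k<\infty$ at almost every point with respect to a Frostman measure. Hence $c_k\to0$ in the sense of Ces\`aro. This forces the averages of $\bd$ to be $o(k)$, so that the cylinders are wide enough, and it also provides a scale at which the criterion applies.

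Several ingredients have antecedents in the Navier--Stokes theory. Logarithmic improvements of \cite{CKN} were found by Choe and Lewis \cite{CL} and by Lei and Ren \cite{LR}; here a gain of this kind pays for the unboundedness of $\bd$. Energy estimates localized in both space and frequency appear in \cite{KP}, and our excess is a square function in the spirit of \cite{Dor}. The removal of the harmonic part of the pressure is related to \cite{Wolf,Kwon}, and our formulation of suitability follows \cite{DR,CLM}.

Section~\ref{sec:main} contains the assumptions, the notion of suitable weak solution and the statements. Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

Let $\Omega\subset\RR^3$ be open. We write $(\nabla\bu)_{ij}=\partial_ju_i$ and $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$, and the divergence of a matrix acts on its rows. For $\zeta=(x,t)$ we set $Q_r(\zeta)=B_r(x)\times(t-r^2,t+r^2)$. These are the balls of the parabolic metric, and $\cP^1$ is the associated one-dimensional Hausdorff measure. Suprema of measurable functions are essential suprema.

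The director takes values in $\RR^n$, with $n$ arbitrary. We assume that
\begin{equation}\label{hp:S}
 (\bd,A)\mapsto S(\bd)A\quad\text{is bilinear from $\RR^n\times\RR^{3\times3}$ to $\RR^n$},
\end{equation}
and we denote by $S(\bd)^*:\RR^n\to\RR^{3\times3}$ the adjoint of $S(\bd)$. We also assume that $\bbf=\nabla F$, where
\begin{equation}\label{hp:F}
 F\in C^\infty(\RR^n),\qquad F(\bd)\ge C_F^{-1}|\bd|^2-C_F,\qquad |\nabla^2F(\bd)|\le C_F(1+|\bd|^2).
\end{equation}
This covers \eqref{model}, as well as the laws $S(\bd)A=\delta_1A\bd+\delta_2A^T\bd$ for ellipsoidal molecules. Dividing $x$, $\bu$ and $\bd$ by $\sqrt L$ changes only $\nu$ and $F$, so from now on $L=1$.

For an $\RR^n$-valued field $\ba$, define $N^{\ba}=(N_1^{\ba},N_2^{\ba})$ by
\[
 N_1^{\ba}(\bu,\bd)=\bu\otimes\bu+\nabla\bd\odot\nabla\bd+S(\ba)^*\Delta\bd,\qquad
 N_2^{\ba}(\bu,\bd)=\bu\cdot\nabla\bd-S(\ba)\nabla\bu .
\]
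Put $N=N(\bu,\bd):=N^{\bd}(\bu,\bd)$ and $g=(g_1,g_2):=(S(\bd)^*\bbf(\bd),-\bbf(\bd))$. The system becomes
\begin{equation}\label{sys}
 \bu_t-\nu\Delta\bu+\nabla p+\dive N_1=\dive g_1,\qquad \dive\bu=0,\qquad
 \bd_t-\Delta\bd+N_2=g_2 .
\end{equation}
Throughout, $U:=(\bu,\nabla\bd)$.

\begin{definition}
A\/ {\rm weak solution} in $\Omega\times(0,T)$ is a pair $(\bu,\bd)$ such that, locally,
\begin{equation}\label{class}
 \bu\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad \bd\in L^\infty_tH^1_x\cap L^2_tH^2_x,
\end{equation}
and \eqref{sys} holds in distributions for some distribution $p$. A point is\/ {\rm regular} if it has a neighborhood on which $\bu$, $\bd$ and each of their spatial derivatives are bounded. The other points form the\/ {\rm singular set} $\Sigma$.
\end{definition}

By interpolation, $U\in L^{10/3}$, $\bd\in L^{10}$, $N\in L^{5/3}$ and $g\in L^{5/2}$ locally in space-time. Moreover, by \eqref{hp:S},
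\begin{equation}\label{divform}
 \text{$N$ is a sum of terms $\mathcal B(U,U)$ and $\partial_i\big(\mathcal B(\bd,U)\big)$, with $\mathcal B$ bilinear.}
\end{equation}

In a bounded domain the pressure is not known to be a function, so we formulate the local energy inequality without it. Fix a radial function $0\le j\in C_c^\infty(B_1)$ with $\int j=1$. Let $J_\ell$ be the spatial convolution with $j_\ell=\ell^{-3}j(\cdot/\ell)$, and set
\begin{equation}\label{filter}
 \bv=J_\ell\bu,\quad\br=J_\ell\bd,\quad\bw=\bu-\bv,\quad\bz=\bd-\br,\quad
 V=(\bv,\nabla\br),\quad W=(\bw,\nabla\bz).
\end{equation}
Let $\Gamma_\ell=(I-J_\ell)(-1/4\pi|x|)$, so that $I-J_\ell=\Gamma_\ell*\Delta$. By Newton's theorem, $\Gamma_\ell$ is supported in $B_\ell$, and $|\nabla^i\Gamma_\ell|\le C_i|x|^{-1-i}$. Since $\Delta p=\dive\dive(g_1-N_1)$, the filtered pressure is given by a local formula:
\begin{equation}\label{pi}
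 \varpi:=(I-J_\ell)p=\cT(g_1-N_1),\qquad \cT A:=\dive\dive(\Gamma_\ell*A).
\end{equation}
The operator $\cT=(I-J_\ell)\Delta^{-1}\dive\dive$ is bounded on $L^s$ for $1<s<\infty$, uniformly in $\ell$.

Applying $I-J_\ell$ to \eqref{sys}, we find, at distance more than $\ell$ from $\partial\Omega$,
\begin{equation}\label{sysW}
 \bw_t-\nu\Delta\bw+\nabla\varpi+\dive N_1^{\bd}(\bw,\bz)=\dive G_1,\qquad
 \bz_t-\Delta\bz+N_2^{\bd}(\bw,\bz)=G_2 ,
\end{equation}
where
\begin{equation}\label{defG}
\begin{gathered}
 G=(I-J_\ell)g+\cR-X,\qquad \cR=J_\ell N(\bu,\bd)-N(\bv,\br),\\
 X_1=\bv\otimes\bw+\bw\otimes\bv+\nabla\br\odot\nabla\bz+\nabla\bz\odot\nabla\br+S(\bz)^*\Delta\br,\\
 X_2=\bv\cdot\nabla\bz+\bw\cdot\nabla\br-S(\bz)\nabla\bv .
\end{gathered}
\end{equation}
By \eqref{divform}, $\cR$ is locally bounded, so $G\in L^2_\loc$. The basic cancellation in the system is the following identity, valid for smooth fields with $\dive\bw=0$:
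\begin{equation}\label{cancel}
\begin{gathered}
 \bw\cdot\dive N_1^{\ba}(\bw,\bz)+\nabla\bz:\nabla N_2^{\ba}(\bw,\bz)=\dive\Phi^{\ba}(\bw,\bz),\\
 \Phi^{\ba}(\bw,\bz):=\tfrac12|W|^2\bw+\big(S(\ba)^*\Delta\bz\big)^T\bw+(\nabla\bz)^TN_2^{\ba}(\bw,\bz).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:defect}
Let $(\bu,\bd)$ be a weak solution. Denote $J_\eps\bu$ by $\bu^\eps$, and similarly for the other fields, and put $R_\eps=N(\bu^\eps,\bd^\eps)-J_\eps N(\bu,\bd)$. Then the limit
\[
 \cD:=\lim_{\eps\to0}\big(\bu^\eps\cdot\dive R_{\eps,1}+\nabla\bd^\eps:\nabla R_{\eps,2}\big)
\]
exists in distributions. For every $\ell>0$ we have, at distance more than $\ell$ from $\partial\Omega$,
\begin{multline}\label{balance}
 \tfrac12\partial_t|W|^2+\nu|\nabla\bw|^2+|\nabla^2\bz|^2
 -\tfrac12\Delta\big(\nu|\bw|^2+|\nabla\bz|^2\big)\\
 +\dive\big(\Phi^{\bd}(\bw,\bz)+\varpi\bw\big)-\bw\cdot\dive G_1-\nabla\bz:\nabla G_2=\cD ,
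\end{multline}
where the terms containing $G$ are defined by integration by parts.
\end{lemma}

\begin{proof}
The pair $(\bw^\eps,\bz^\eps)$ solves \eqref{sysW} with $\bd^\eps$ and $\varpi^\eps$ in place of $\bd$ and $\varpi$, and with $G$ replaced by $G_\eps+R_\eps$. Here
\[
 G_\eps=(I-J_\ell)g^\eps+J_\eps J_\ell N-N(\bv^\eps,\br^\eps)-X_\eps,
\]
and $X_\eps$ is $X$ computed from $(\bu^\eps,\bd^\eps)$. By \eqref{cancel}, the mollified fields satisfy \eqref{balance} with $G_\eps$ in place of $G$ and with right-hand side $\bw^\eps\cdot\dive R_{\eps,1}+\nabla\bz^\eps:\nabla R_{\eps,2}$. The left-hand side converges, because $G_\eps\to G$ in $L^2_\loc$ and $\frac1{10}+\frac12+\frac3{10}<1$. Finally, $R_\eps\to0$ in $L^1_\loc$, while $V^\eps$ and $\nabla V^\eps$ are locally uniformly bounded. Hence $\bv^\eps\cdot\dive R_{\eps,1}+\nabla\br^\eps:\nabla R_{\eps,2}\to0$ in distributions, and both claims follow.
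\end{proof}

\begin{definition}
A weak solution is\/ {\rm suitable} if $\cD\le0$.
\end{definition}

\begin{remark}
If $p\in L^{3/2}_\loc$, the same proof without the filter gives \eqref{balance} with $(\bu,\bd,p,g)$ in place of $(\bw,\bz,\varpi,G)$. In that case $\cD\le0$ is the usual local energy inequality. It is immaterial whether $F(\bd)$ is included in the energy: since $\bd_t\in L^{5/3}_\loc$ and $\bbf(\bd)\in L^{10/3}_\loc$, the chain rule for $F(\bd)$ holds for every weak solution.
\end{remark}

We first record that suitable weak solutions exist. The total energy is
\[
 \EE=\int_\Omega\Big(\tfrac12|\bu|^2+\tfrac12|\nabla\bd|^2+F(\bd)\Big).
\]

\begin{theorem}\label{thm:ex}
Let\/ \eqref{hp:S}--\eqref{hp:F} hold and let $\Omega$ be smooth and bounded. Let $\bd_0\in H^1(\Omega)^n$, and let $\bu_0$ belong to the $L^2$-closure of the solenoidal fields in $C_c^\infty(\Omega)^3$. Then there is a suitable weak solution in $\Omega\times(0,\infty)$ with initial value $(\bu_0,\bd_0)$. It satisfies \eqref{class} on each $\Omega\times(0,T)$, the conditions $\bu=0$ and $\partial_{\boldsymbol n}\bd=0$ on $\partial\Omega$, and
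\begin{equation}\label{energy}
 \EE(t)+\int_s^t\!\!\int_\Omega\big(\nu|\nabla\bu|^2+|\bh|^2\big)\le\EE(s)
\end{equation}
for $s=0$ and a.a.\ $s>0$, and for a.a.\ $t>s$.
\end{theorem}

Our main result is local. It applies to these solutions, and to suitable weak solutions under any other boundary conditions.

\begin{theorem}\label{thm:main}
Let\/ \eqref{hp:S}--\eqref{hp:F} hold. The singular set $\Sigma$ of any suitable weak solution is relatively closed in $\Omega\times(0,T)$, and
\[
 \cP^1(\Sigma)=0 .
\]
\end{theorem}

\begin{remark}
In particular, neither $\bu$ nor $\bd$ can be unbounded along a curve, and axisymmetric solutions can have interior singularities only on the axis. We make no claim at points of $\partial\Omega$. The linearity of $S$ in $\bd$ is also essential to the proof, so the Beris--Edwards system with flow alignment, where $S$ is quadratic, is not covered.
\end{remark}

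Theorem~\ref{thm:main} rests on a criterion stated on wide cylinders. Given $\zeta_0=(x_0,t_0)$, $\rho>0$ and $K\ge12$, put
\[
 B=B_{K\rho}(x_0),\qquad 2B=B_{2K\rho}(x_0),\qquad I_\rho=(t_0-\rho^2,t_0+\rho^2).
\]
We always assume that $2B\times I_\rho\Subset\Omega\times(0,T)$, and we define
\begin{align*}
 b&=\frac1\rho\int_{I_\rho}\int_{2B}|\nabla U|^2,\qquad\qquad
 m=\sup_{B\times I_\rho}|J_\rho\bd|,\\
 c&=\frac1\rho\int_{I_\rho}\int_B\Big(\rho^{-2}|U-J_\rho U|^2+\rho^2|\nabla^2J_\rho U|^2\Big),\\
 \gamma&=\sup_{t\in I_\rho}\Big(\rho\|J_\rho U\|_{L^\infty(B)}+\rho^2\|\nabla J_\rho U\|_{L^\infty(B)}
   +\rho^{1/2}\|\nabla J_\rho U\|_{L^2(B)}\Big).
\end{align*}

\begin{theorem}\label{thm:crit}
Let\/ \eqref{hp:S}--\eqref{hp:F} hold, let $\Omega$ be bounded, and let $(\bu,\bd)$ be a suitable weak solution with $\bd\in L^\infty(0,T;L^6(\Omega))$. There exist $\eps_0>0$, depending only on $\nu$ and $S$, and $\rho_0>0$, depending also on $F$, $|\Omega|$ and $\|\bd\|_{L^\infty L^6}$, with the following property. If
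\begin{equation}\label{hp:crit}
 K^2\rho\le\rho_0,\qquad b\le K,\qquad m\le K/4,\qquad c+\gamma^2\le\eps_0
\end{equation}
for some $\rho>0$ and $K\ge12$, then $\zeta_0$ is regular.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:ex}}

{\bf Approximation.}~~We use a semi-Galerkin scheme in the spirit of \cite{LL1,CR}. For $\sigma>0$, add $\sigma\Delta^2\bu$ to the left-hand side of \eqref{in:u}. Choose a sequence of solenoidal fields in $C_c^\infty(\Omega)^3$ whose span is $H^3$-dense among all such fields. Project the momentum equation on finitely many of them, and keep \eqref{in:d} with the Neumann condition. Since $\bbf$ is locally Lipschitz from $H^1$ to $L^2$, this is a locally solvable semilinear parabolic problem. Testing by $\bu$ and $-\bh$ gives
\[
 \frac{d}{dt}\EE+\int_\Omega\big(\nu|\nabla\bu|^2+\sigma|\Delta\bu|^2+|\bh|^2\big)=0 .
\]
Hence the solutions are global. By \eqref{hp:F} and elliptic regularity they are bounded in the spaces \eqref{class} on $\Omega\times(0,T)$, and $\sigma^{1/2}\Delta\bu$ is bounded in $L^2$.

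By the Aubin--Lions lemma, a subsequence converges in the following sense:
\begin{equation}\label{conv}
\begin{gathered}
 U\text{ weakly in }L^2_tH^1_x\text{ and strongly in }L^s\text{ for }s<10/3,\\
 \bd\text{ strongly in }L^s\text{ for }s<10 .
\end{gathered}
\end{equation}
This suffices to pass to the limit in $N$ and $g$. We obtain a solution $(\bu_\sigma,\bd_\sigma)$ of the regularized problem, with the same bounds and with $\bu_\sigma\in L^2_tH^2_x$. In the same way, $(\bu_\sigma,\bd_\sigma)$ converges in the sense of \eqref{conv}, along a sequence $\sigma\to0$, to a weak solution $(\bu,\bd)$ with the prescribed initial and boundary values. In both limits the energies converge for a.a.\ $t$, which gives \eqref{energy}.

\medskip\noindent
{\bf Suitability.}~~Lemma~\ref{lem:defect} holds for $(\bu_\sigma,\bd_\sigma)$ with the additional term $\sigma\bw_\sigma\cdot\Delta^2\bw_\sigma$ on the left of \eqref{balance}. Formula \eqref{pi} is unchanged. Since $\bu_\sigma\in L^2_tH^2_x$, we have $N_1\in L^2_tL^{3/2}_x$ and $N_2\in L^2_tL^2_x$, and $R_{\eps,1},R_{\eps,2}\to0$ locally in these spaces. As $\nabla\bu_\sigma\in L^2_tL^3_x$ and $\nabla^2\bd_\sigma\in L^2_tL^2_x$, the distribution $\cD$ of $(\bu_\sigma,\bd_\sigma)$ vanishes.

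Fix $\ell$, test \eqref{balance} by a function $\phi\ge0$, and let $\sigma\to0$. The additional term satisfies
\[
 \sigma\iint\Delta\bw_\sigma\cdot\Delta(\phi\bw_\sigma)\ge-O(\sigma^{1/2}).
\]
The fields $V_\sigma$, $\nabla V_\sigma$ and, by \eqref{divform}, $\cR_\sigma$ are locally uniformly bounded and converge a.e.\ along a subsequence. Thus $G_\sigma\to G$ strongly in $L^2_\loc$. Also, $\varpi_\sigma\to\varpi$ weakly in $L^{5/3}_\loc$. By \eqref{conv}, all the other terms converge except the dissipation, which is weakly lower semicontinuous. Hence $\langle\cD,\phi\rangle\le0$ for $(\bu,\bd)$. Since $\ell$ is arbitrary, the solution is suitable.\qed

\subsection{Proof of Theorem~\ref{thm:crit}}

From now on, $C$ denotes constants that depend only on $\nu$ and $S$, and further dependence is shown by subscripts. {\it Until the last step of this proof, no constant depends on $K$.}

We treat $g$ as a forcing term, measured by
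\[
 \varphi=\frac1\rho\int_{I_\rho}\int_B|g|^2 .
\]
Let $C_*$ denote constants that may also depend on $F$, $|\Omega|$ and $\|\bd\|_{L^\infty L^6}$. Since $g$ has at most quartic growth,
\begin{equation}\label{g2}
 \int_B|g|^2\le C_*\big(1+\|\bd\|_{L^\infty(B)}^2\big).
\end{equation}
On $B$ we have $|\bd-J_\rho\bd|=|\Gamma_\rho*\Delta\bd|\le C\rho^{1/2}\|\Delta\bd\|_{L^2(2B)}$. Together with the elementary properties of mollifiers, this gives
\begin{equation}\label{phi}
 \varphi\le C_*\rho\,(1+m^2+b),\qquad c\le Cb .
\end{equation}

System \eqref{sys}, suitability and the numbers $b,c,\gamma,m,\varphi$ are invariant under the scaling
\[
 (\bu,\bd,p,g)\mapsto(\rho\bu,\bd,\rho^2p,\rho^2g)(x_0+\rho x,t_0+\rho^2t).
\]
In Lemmas~\ref{lem:band}--\ref{lem:decay} we therefore take $\zeta_0=0$ and $\rho=1$, and we write
\[
 \cC_s=B_{sK}\times(-s^2,s^2).
\]

\medskip\noindent
{\bf Local quadratic expressions.}~~Let $\cQ$ be the value at $x$ of a sum of convolutions of $N$, and of products of two convolutions of $\bu$ or $\bd$, with all kernels in $C_c^\infty(B_1)$. By \eqref{divform}, $\cQ$ is a bounded quadratic form of $(\bu,\bd)\in L^2(B_1(x))\times H^1(B_1(x))$. Suppose that $\cQ$ is unchanged when a constant is added to $\bd$. Then, by Poincar\'e's inequality, it is a bounded quadratic form of $U\in L^2(B_1(x))$. Consequently, if $\cQ$ vanishes at $\bar U=(\bar\bu,\nabla\bar\bd)$, then
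\begin{equation}\label{quad}
 |\cQ(U)|\le C_{\cQ}\big(\|\bar U\|+\|U-\bar U\|\big)\|U-\bar U\|,
\end{equation}
with norms in $L^2(B_1(x))$.

We shall also use the notation
\[
 \Pi(\ba,\bz)=\sum_{i,k}\big(S(\ba)^*\partial_i\partial_k\bz\big)_{ik},\qquad |\Pi(\ba,\bz)|\le C|\ba||\nabla^2\bz| .
\]
For constant $\ba$, this is $\dive\dive(S(\ba)^*\bz)$.

\medskip\noindent
{\bf Estimate of a frequency band.}~~The next lemma requires no smallness. Set
\begin{equation}\label{defa}
 a^2=(1+\gamma+m/K)\,c+c^2+\varphi .
\end{equation}

\begin{lemma}\label{lem:band}
Let $0<\ell<1$ and $D=J_\ell-J_1$. Then
\begin{gather}
 \sup_{\cC_{2/3}}\big(|DU|+|\nabla DU|\big)+\sup_{|t|<4/9}\|\nabla DU\|_{L^2(B_{2K/3})}\le C_\ell\,a,\label{band1}\\
 \sup_{\cC_{2/3}}|D\bd|\le C_\ell(\gamma+a).\label{band2}
\end{gather}
If $m\le K$, then also
\begin{equation}\label{band3}
 \sup_{|t|<4/9}\|\nabla DU\|^2_{L^2(B_{2K/3})}\le C\ell^{-1}b+C_\ell(\gamma b+b^2+\varphi).
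\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_1)$, and let $P$ be the convolution with $\Delta\eta$. In this proof only, put
\[
 \bw=P\bu,\qquad\bz=P\bd,\qquad Z=(\bw,\nabla\bz)=PU,\qquad\br=J_1\bd .
\]
Since $Pp=\eta*\dive\dive(g_1-N_1)$, we have
\begin{equation}\label{sysZ}
\begin{aligned}
 \bw_t-\nu\Delta\bw-\nabla\Pi(\br,\bz)+\dive\big(S(\br)^*\Delta\bz\big)&=Y_1+\tilde g_1,\\
 \nabla\bz_t-\Delta\nabla\bz-\nabla\big(S(\br)\nabla\bw\big)&=Y_2+\tilde g_2 .
\end{aligned}
\end{equation}
Here $\tilde g$ consists of convolutions of $g$ with third derivatives of $\eta$, and
\begin{align*}
 Y_1&=\dive\big(S(\br)^*\Delta\bz-PN_1\big)+\nabla\big(\eta*\dive\dive N_1-\Pi(\br,\bz)\big),\\
 Y_2&=-\nabla\big(PN_2+S(\br)\nabla\bw\big).
\end{align*}
Test \eqref{sysZ} by $\chi^2Z$, where $0\le\chi\le1$ is a cutoff function. The two terms $\chi^2\Delta\bz\cdot S(\br)\nabla\bw$ cancel, and $\dive\bw=0$. Hence
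\begin{multline}\label{enZ}
 \frac12\frac d{dt}\int\chi^2|Z|^2+\min\{\nu,1\}\int\chi^2|\nabla Z|^2\\
 \le C\int\Big(|\chi_t||Z|^2+(1+|\br|)|\nabla\chi||Z||\nabla Z|\Big)+C\int\chi^2|Z|\big(|Y|+|\tilde g|\big).
\end{multline}

Adding a constant to $\bd$ does not change $Y$. If $U$ is affine, then $N$ is a polynomial of degree at most $2$, $\bw=0$ and $\bz$ is constant, so $Y=0$. Let
\[
 e(x,t)^2=\int_{B_1(x)}\big(|U-J_1U|^2+|\nabla^2J_1U|^2\big).
\]
Let $\bar U$ be the affine field such that $\bar U-J_1U$ and its gradient have zero mean on $B_1(x)$. It has the form $(\bar\bu,\nabla\bar\bd)$. For $|x|<K-1$ we have $\|\bar U\|\le C\gamma$ and, by Poincar\'e's inequality, $\|U-\bar U\|\le Ce$. Therefore, by \eqref{quad} and since $P\bar U=0$,
\begin{equation}\label{Ye}
 |Y|\le C_\eta(\gamma+e)e,\qquad |Z|+|\nabla Z|\le C_\eta e .
\end{equation}
With norms taken on $B_{K-1}$, both $\|e\|_{L^2}^2$ and $\|e\|_{L^\infty}^2$ are bounded by a multiple of the spatial integral in the definition of $c$. Hence
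\[
 \int_{-1}^1\big(\|e\|_{L^2}^2+\|e^2\|_{L^2}\big)\,dt\le Cc .
\]

Choose $\chi$ supported in $B_{K-1}\times(-1,1)$ and equal to $1$ on $\cC_{3/4}$, with $K|\nabla\chi|+|\chi_t|\le C$. Put $A=\sup_t\|\chi Z\|_{L^2}$. The time integral of the last term in \eqref{enZ} is at most $C_\eta(\gamma c+Ac+A\varphi^{1/2})$. By Young's inequality,
\begin{equation}\label{AZ}
 A^2\le C\Big(1+\frac mK\Big)\int_{-1}^1\!\int_{B_{K-1}}|Z|\big(|Z|+|\nabla Z|\big)+C_\eta(\gamma c+c^2+\varphi).
\end{equation}
By \eqref{Ye}, $A\le C_\eta a$. Apply this also to the derivatives of $\eta$, and use Sobolev's inequality on unit balls. We get $\sup_{\cC_{2/3}}|PU|\le C_\eta a$.

The function $j_\ell-j$ is radial and has zero integral, so it equals $\Delta\eta$ for a radial $\eta\in C_c^\infty(B_1)$. This proves \eqref{band1}. In the same way, $\eta-(\int\eta)j=\Delta\eta'$ with $\eta'\in C_c^\infty(B_1)$. Then
\[
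 D\bd=\eta*\Delta\bd=\Big(\int\eta\Big)\Delta J_1\bd+\sum_i(\Delta\partial_i\eta')*\partial_i\bd ,
\]
which gives \eqref{band2}. For \eqref{band3}, use \eqref{AZ} with $Z=\partial_iDU$, together with $c\le Cb$ and
\[
 \|Z\|_{L^2(B_{K-1})}+\ell\|\nabla Z\|_{L^2(B_{K-1})}\le C\|\nabla U\|_{L^2(B_K)} .\qedhere
\]
\end{proof}

Let $\gamma'$ and $m'$ be the quantities $\gamma$ and $m$ at the same point and at the scale $\rho/2$, with a parameter $K'\le4K/3$. The choice $\ell=1/2$ in Lemma~\ref{lem:band} gives
\begin{equation}\label{rec}
 \gamma'\le2^{-1/2}\gamma+Ca,\qquad m'\le m+C(\gamma+a).
\end{equation}

\medskip\noindent
{\bf Estimate of the high frequencies.}~~This is the only place where suitability is used.

\begin{lemma}\label{lem:high}
Let $0<\ell\le1$ and use the notation \eqref{filter}. Assume that $|\br|\le2K$ and $|V|+|\nabla V|\le\kappa$ on $\cC_{1/2}$, and put $\beta=\iint_{\cC_{1/2}}(|W|^2+|\nabla V|^2)$. Then
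\begin{multline}\label{high}
 \sup_{|t|<1/16}\int_{B_{K/4}}|W|^2+\iint_{\cC_{1/4}}|\nabla W|^2\\
 \le C\iint_{\cC_{1/2}}|W|^2+C\varphi
 +C_\ell\Big(\kappa^2\beta+\beta^2+K^{-2}\big(\kappa^2b+\beta^{1/4}b^{7/4}\big)\Big).
\end{multline}
\end{lemma}

\begin{proof}
Let $\beta(t)$ and $b(t)$ be the spatial integrals in the definitions of $\beta$ and $b$. Then $\beta(t)+\|\nabla W\|^2_{L^2(B_{K/2})}\le Cb(t)$, so the Gagliardo--Nirenberg inequality gives
\[
 \|W\|_{L^4(B_{K/2})}\le C\beta(t)^{1/8}b(t)^{3/8}.
\]
Let $\|\cdot\|_s$ be the norm of $L^s(B_{K/3})$, and note that $K/3+2\le K/2$. We have $\bz=\sum_i\partial_i\Gamma_\ell*\partial_i\bz+\Gamma_\ell*\Delta\br$, where $\nabla\Gamma_\ell$ is bounded in $L^{4/3}$ and $\Gamma_\ell$ in $L^2$. Hence
\begin{equation}\label{zest}
 \|\bz\|_2\le C\beta(t)^{1/2},\qquad\|\bz\|_{L^\infty(B_{K/3+1})}\le C\beta(t)^{1/8}b(t)^{3/8}.
\end{equation}

Choose $0\le\chi\le1$ supported in $B_{K/3}\times(-\frac14,\frac14)$ and equal to $1$ on $\cC_{1/4}$, with $K|\nabla\chi|+|\chi_t|\le C$. Put
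\[
 A^2=\sup_t\int\chi^2|W|^2+\iint\chi^2|\nabla W|^2,\qquad \omega^2=\iint_{\cC_{1/2}}|W|^2+\varphi .
\]
We test \eqref{balance} by $\chi^2$ up to almost every time, and use $\cD\le0$. The cutoff errors from the time derivative and the Laplacian are at most $C\omega(\omega+A)$. It remains to estimate the flux and the terms containing $G$.

{\it The flux.} For constant $\ba$ we have $\cT(S(\ba)^*\Delta\bd)=\Pi(\ba,\bz)$. Accordingly, we write $\varpi=\cT g_1-\Pi(\br,\bz)-\varpi'$, where
\[
 \varpi'=\cT(\bu\otimes\bu+\nabla\bd\odot\nabla\bd)+\cT\big(S(\bz)^*\Delta\bd\big)
 +\Big[\cT\big(S(\br)^*\Delta\bd\big)-\Pi(\br,\bz)\Big].
\]
The bracket is a commutator of $\cT$ with $\br$, applied to $\Delta\bd$. Since $|\nabla\br|\le\kappa$, its kernel is bounded by $C\kappa|x-y|^{-2}$, and it vanishes for $|x-y|\ge1$. In the first term we insert $U=V+W$. In the part that is quadratic in $V$, we let one derivative fall on the product and use $\nabla\Gamma_\ell\in L^1$. For the other parts we use the $L^2$-boundedness and the locality of $\cT$. With \eqref{zest}, we obtain
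\[
 \big\||W|^2+|\bz||\nabla W|+|\varpi'|\big\|_2\le C\beta(t)^{1/8}b(t)^{7/8}+C\kappa\,b(t)^{1/2}.
\]
Since $\bd=\br+\bz$ and $|\br|\le2K$,
\[
 |\Phi^{\bd}(\bw,\bz)+\varpi\bw|\le C|W|\Big(K|\nabla W|+|\cT g_1|+|W|^2+|\bz||\nabla W|+|\varpi'|\Big).
\]
Now $|\nabla\chi^2|\le C\chi/K$, which compensates the factor $K$. By H\"older's inequality, the flux contributes at most
\[
 C\omega(\omega+A)+CK^{-1}A\big(\beta^{1/8}b^{7/8}+\kappa\,b^{1/2}\big).
\]

{\it The terms containing $G$.} By \eqref{defG} and \eqref{zest}, $\|X\|_2\le C\kappa\beta(t)^{1/2}$. After an integration by parts, $(I-J_\ell)g-X$ therefore contributes at most $C(\omega+\kappa\beta^{1/2})(\omega+A)$.

For $\cR$ we do not integrate by parts. The expression $\nabla\cR(x)$ is unchanged when a constant is added to $\bd$, and it vanishes when $U$ is constant. Apply \eqref{quad} with $\bar U$ equal to the mean of $V$ on $B_1(x)$. This gives
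\[
 |\nabla\cR|\le C_\ell(\kappa+e_0)e_0,\qquad e_0(x,t)^2:=\int_{B_1(x)}\big(|W|^2+|\nabla V|^2\big).
\]
As $\|e_0\|_2^2+\|e_0\|_\infty^2\le C\beta(t)$, the contribution of $\cR$ is at most $C_\ell A(\kappa\beta^{1/2}+\beta)$.

Thus $A^2$ is bounded by a multiple of the sum of these contributions, and Young's inequality gives \eqref{high}.
\end{proof}

\noindent
{\bf Decay of the dissipation.}~~We combine the two lemmas at an intermediate scale.

\begin{lemma}\label{lem:decay}
For $0<\theta\le1/8$, let $b_\theta$ be the quantity $b$ at the scale $\theta$, with the same $K$. There is $\eps_\theta>0$, independent of $K$, such that, if $m\le K$ and $b+\gamma^2+\varphi\le\eps_\theta$, then
\[
 b_\theta\le C\theta^{1/3}(b+\gamma^2)+C_\theta\big((b+\gamma^2)^{3/2}+\varphi\big).
\]
\end{lemma}

\begin{proof}
Put $\ell=\theta^{2/3}$ and $y=b+\gamma^2$, and let $\eps_\theta\le1$. Then $a^2\le C(y+\varphi)$. By \eqref{band1}--\eqref{band2}, if $\eps_\theta$ is small, Lemma~\ref{lem:high} applies with $\kappa^2=C_\theta(y+\varphi)$. Since $\iint_{\cC_{1/2}}|W|^2\le\ell^2b$ and $\beta\le Cb$, it gives
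\[
 \iint_{\cC_{1/4}}|\nabla W|^2\le C\ell^2y+C_\theta(y^{3/2}+\varphi).
\]
By \eqref{band3} and the definition of $\gamma$,
\[
 \sup_{|t|<1/16}\int_{B_{K/4}}|\nabla V|^2\le C\ell^{-1}y+C_\theta(y^{3/2}+\varphi).
\]
The cylinder defining $b_\theta$ lies in $\cC_{1/4}$ and has height $2\theta^2$. Hence
\[
 b_\theta\le C(\theta^{-1}\ell^2+\theta\ell^{-1})y+C_\theta(y^{3/2}+\varphi),
\]
and $\theta^{-1}\ell^2=\theta\ell^{-1}=\theta^{1/3}$.
\end{proof}

\noindent
{\bf Iteration.}~~Assume \eqref{hp:crit}, with $\eps_0$ small and $\rho_0=\eps_0/C_*$, where $C_*$ is the constant in \eqref{phi}. Then $\varphi\le\eps_0$ and $a^2\le C\eps_0$. After rescaling, apply Lemma~\ref{lem:high} with $\ell=1$ and $\kappa=\gamma$. Since $\beta\le\eps_0$ and $b\le K$, we get $\iint_{\cC_{1/4}}|\nabla U|^2\le C\eps_0^{1/4}$.

Let $\zeta'=(x',t')$ be any point of a sufficiently small neighborhood of $\zeta_0$. For $i\ge0$, let $b_i,\gamma_i,m_i,\varphi_i,a_i$ be our quantities at $\zeta'$ and at the scale $s_i=2^{-i-4}\rho$, with the same $K$. The last estimate and Lemma~\ref{lem:band} with $\ell=1/16$ give
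\[
 b_0+\gamma_0^2\le\eps_1:=C\eps_0^{1/4},\qquad m_0\le K/2 .
\]
Put $\lambda=2^{-1/4}$. We claim that there are constants $C_1,\Lambda\ge1$ such that, if $\eps_0$ is small enough, then for all $i\ge0$
\begin{equation}\label{ind}
 m_i\le K,\qquad b_i\le\Lambda\eps_1\lambda^i,\qquad\gamma_i^2\le C_1\Lambda\eps_1\lambda^i .
\end{equation}
We choose first $C_1$, then $\theta=2^{-i_0}$, then $\Lambda$, and finally $\eps_0$, in such a way that $C_1\Lambda\eps_1\le1$.

Suppose that \eqref{ind} holds up to the index $i$. By \eqref{phi} and \eqref{defa}, for $k\le i$,
\begin{equation}\label{phik}
 \varphi_k\le\eps_12^{-k},\qquad a_k^2\le C(b_k+\varphi_k)\le C\Lambda\eps_1\lambda^k .
\end{equation}
Since $2^{-1/2}<\lambda^{1/2}$, \eqref{rec} gives the bound on $\gamma_{i+1}$ if $C_1$ is large. It also gives $m_{i+1}\le K/2+C(C_1\Lambda\eps_1)^{1/2}\le K$ if $\eps_0$ is small.

If $i+1<i_0$, the bound on $b_{i+1}$ follows from $b_{i+1}\le2^{i_0}b_0$, provided that $\Lambda\ge4^{i_0}$. Otherwise we apply Lemma~\ref{lem:decay} at the index $k=i+1-i_0$, which is allowed for small $\eps_0$. It gives
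\[
 b_{i+1}\le\Big(CC_1\theta^{1/3}+C_\theta\Lambda^{-1}+C_\theta C_1^{3/2}(\Lambda\eps_1)^{1/2}\Big)\Lambda\eps_1\lambda^k .
\]
With the stated order of choices, the factor in parentheses can be made smaller than $\theta^{1/4}=\lambda^{i_0}$. This proves \eqref{ind}, with $\eps_0$ depending only on $\nu$ and $S$.

Now apply Lemma~\ref{lem:high} with $\ell=1$ at the scale $s_i$, and use \eqref{ind}--\eqref{phik}. We obtain
\[
 \sup_{|t-t'|<s_i^2/16}\ \frac1{s_i}\int_{B_{s_i}(x')}|U|^2\le C\lambda^i .
\]
Since $\zeta'$ is arbitrary, there are a neighborhood $\cO$ of $\zeta_0$ and a constant $M$ such that, for a.a.\ $(x,t)\in\cO$ and all small $s>0$,
\begin{equation}\label{morrey}
 |\bd(x,t)|\le K,\qquad \frac1s\int_{B_s(x)}|U(\cdot,t)|^2\le Ms^{1/4}.
\end{equation}

\medskip\noindent
{\bf Higher regularity.}~~In this step $\rho$ is an arbitrary small scale. Norms are taken on compact subcylinders of $\cO$, and the constants implicit in $\lesssim$ may depend on everything except the scales.

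Fix an integer $q\ge2$. Let $\rho^{3/2}e_\rho(x,t)$ be the distance in $L^2(B_\rho(x))$ from $U$ to the space of fields $(\bar\bu,\nabla\bar\bd)$ that are polynomials of degree at most $q$. For $s\ge1$, consider the statement
\begin{equation}\tag{H$_s$}
 \|e_\rho\|_{L^2_{t,x}}\lesssim\rho^s\quad\text{and}\quad\bd\in L^2_tH^s_x,\quad\text{locally in }\cO .
\end{equation}
It holds for $s=1$ by Poincar\'e's inequality. Assume it for some $s\in[1,q]$, and put $s'=s+1/16$.

A linear combination of dilates of $j$ gives a radial $\tilde\jmath\in C_c^\infty(B_1)$ of integral $1$ whose moments of orders $1,\dots,2q+2$ vanish. Then $\tilde\jmath_{1/2}-\tilde\jmath=\Delta\eta$, where $\eta\in C_c^\infty(B_1)$ annihilates the polynomials of degree at most $2q$. For this $\eta$, the terms $Y$ and $Z$ in \eqref{sysZ} vanish whenever $U$ is a polynomial of degree at most $q$.

Write \eqref{sysZ} at the scale $\rho$, in the original variables, for $Z_\rho=(\tilde\jmath_{\rho/2}-\tilde\jmath_\rho)*U$. Apply \eqref{quad} with $\bar U$ the best polynomial approximation of $U$. By \eqref{morrey},
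\[
 |Z_\rho|+\rho|\nabla Z_\rho|\lesssim e_\rho,\qquad |Y|\lesssim\rho^{-2+1/8}e_\rho .
\]
Since $g$ is a smooth function of the bounded field $\bd$, we have $g\in L^2_tH^s_x$, and hence $\|\tilde g\|_{L^2_{t,x}}\lesssim\rho^{s-1}$. Now use \eqref{enZ} with a cutoff independent of $\rho$. The time integral of its right-hand side is $O(\rho^{2s'-2})$. The same argument applies to the derivatives of $\eta$. Hence, for all $i\ge0$,
\begin{equation}\label{Zrho}
 \|\nabla^iZ_\rho\|_{L^\infty_tL^2_x}+\|\nabla^{i+1}Z_\rho\|_{L^2_{t,x}}\lesssim\rho^{s'-1-i}.
\end{equation}

For a fixed small $\tau_0$ and $\tau_k=2^{-k}\tau_0$, we have
\begin{equation}\label{sumZ}
 U=\tilde\jmath_{\tau_0}*U+\sum_{k\ge0}Z_{\tau_k}.
\end{equation}
Approximate each term by a constant or by a polynomial of degree $q$. Since $1<s'<q+1$, Poincar\'e's inequalities give
\[
 \|e_\rho\|_{L^2_{t,x}}\lesssim\rho^{q+1}+\sum_{k\ge0}\min\big\{\rho\,\tau_k^{s'-1},\ \rho^{q+1}\tau_k^{s'-q-1}\big\}\lesssim\rho^{s'} .
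\]
By \eqref{Zrho} and interpolation, $\sum_k\nabla Z_{\tau_k}$ converges in $L^2_tH^{s-1}_x$, so $\bd\in L^2_tH^{s+1}_x$. Thus (H$_{s'}$) holds.

After finitely many steps we reach $s'>q$. Then \eqref{Zrho}--\eqref{sumZ} give $U\in L^\infty_tH^{q-1}_x$ locally in $\cO$. Since $q$ is arbitrary, $\zeta_0$ is regular.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

The set $\Sigma$ is relatively closed by definition. The remaining assertion is local. We may therefore assume that $\Omega$ is a ball, that $T<\infty$, and that \eqref{class} holds on all of $\Omega\times(0,T)$. We extend $U$ to a field in $L^2(0,T;H^1(\RR^3))$.

For $\zeta\in\Omega\times(0,T)$ and large $k$, let $b_k,c_k,\gamma_k,m_k,\varphi_k,a_k$ now denote our quantities at $\zeta$ for the choice
\[
 \rho=\rho_k:=2^{-k},\qquad K=k .
\]

\medskip\noindent
{\bf Choice of a singular point.}~~Suppose that $\cP^1(\Sigma)>0$. Then $\cP^1(\Sigma')>0$ for some compact $\Sigma'\subset\Sigma$. By Frostman's lemma in compact metric spaces \cite[Thm.~8.17]{Mat}, $\Sigma'$ carries a nonzero Radon measure $\mu$ such that
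\begin{equation}\label{frost}
 \mu(Q_r(\zeta))\le r\quad\text{for all $\zeta$ and all small $r$}.
\end{equation}
In particular, $\mu$ vanishes on $\cP^1$-null sets.

Put
\[
 H_k=\rho_k^{-2}|U-J_{\rho_k}U|^2+\rho_k^2|\nabla^2J_{\rho_k}U|^2 .
\]
Since $j$ is radial, $|1-\hat\jmath(\xi)|^2+|\xi|^4|\hat\jmath(\xi)|^2\le C\min\{1,|\xi|^4\}$. Moreover,
\[
 \sum_k\rho_k^{-2}\min\{1,|\rho_k\xi|^4\}\le C|\xi|^2 .
\]
By Plancherel's theorem, $\sum_k\iint H_k\le C\iint|\nabla U|^2<\infty$. On the other hand,
\[
 \frac{c_k(\zeta)}k\le\frac1{k\rho_k}\iint_{Q_{k\rho_k}(\zeta)}H_k .
\]
Fubini's theorem and \eqref{frost} give $\int k^{-1}c_k\,d\mu\le\iint H_k$ for large $k$. Hence $\sum_kc_k/k<\infty$ at $\mu$-a.e.\ point.

By the usual Vitali covering argument, $r^{-1}\iint_{Q_r(\zeta)}|\nabla U|^2\to0$ as $r\to0$ for $\cP^1$-a.e.\ $\zeta$. Taking $r=2k\rho_k$, we see that $b_k=o(k)$ at $\mu$-a.e.\ point. We may thus fix $\zeta\in\Sigma$ with both properties. By Kronecker's lemma, for a fixed large $k_0$,
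\begin{equation}\label{ces}
 b_k=o(k),\qquad\sum_{i=k_0}^kc_i=o(k).
\end{equation}
Finally, by \eqref{g2} and Agmon's inequality $\|\bd\|_{L^\infty}^2\le C_\Omega\|\bd\|_{H^1}\|\bd\|_{H^2}$, the function $t\mapsto\int_B|g|^2$ is bounded by an element of $L^2(0,T)$ that does not depend on $B$. The Cauchy--Schwarz inequality then gives $\varphi_k\to0$.

\medskip\noindent
{\bf Growth of the director.}~~We show that
\begin{equation}\label{growth}
 m_k=o(k),\qquad\sum_{i=k_0}^k\gamma_i=o(k).
\end{equation}
Since $k+1\le4k/3$, the inequalities \eqref{rec} link the indices $k$ and $k+1$. Put $M_k=m_k+C_2\gamma_k$. If $C_2$ is large enough, then
\[
 M_{k+1}\le M_k-2\gamma_k+C_3a_k .
\]
By \eqref{defa} and Young's inequality, for every $\eps\in(0,1/2]$,
\[
 C_3a_k\le\eps\Big(1+\gamma_k+\frac{M_k}k\Big)+C_\eps c_k+C_3\varphi_k^{1/2}.
\]
We sum over the index, and use \eqref{ces} and $\varphi_k\to0$. For each fixed $\eps$ this yields
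\begin{equation}\label{sumM}
 M_{k+1}+\sum_{i=k_0}^k\gamma_i\le\eps k\Big(1+\max_{k_0\le i\le k}\frac{M_i}i\Big)+o(k).
\end{equation}
The choice $\eps=1/2$ shows, by induction, that $M_k/k$ is bounded. Now divide \eqref{sumM} by $k$, and let first $k\to\infty$ and then $\eps\to0$. This gives \eqref{growth}.

\medskip\noindent
{\bf Conclusion.}~~By \eqref{ces} and \eqref{growth}, for all large $k$,
\[
 k^2\rho_k\le\rho_0,\qquad b_k\le k,\qquad m_k\le k/4 ,
\]
where $\rho_0$ is the constant of Theorem~\ref{thm:crit}. Moreover, the Ces\`aro means of $c_k+\gamma_k$ tend to zero, so $c_k+\gamma_k^2\le\eps_0$ for infinitely many $k$. Thus \eqref{hp:crit} holds at $\zeta$ for some $k$, and $\zeta$ is regular by Theorem~\ref{thm:crit}. This contradicts $\zeta\in\Sigma$. Therefore $\cP^1(\Sigma)=0$.\qed

\end{document}
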